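\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fl}{Fl}
\newcommand\C{\mathbb C}\newcommand\F{\mathbb F}\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}\newcommand\R{\mathbb R}\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\cG{\mathcal G}\newcommand\cR{\mathcal R}
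\newcommand\cX{\mathcal X}\newcommand\cF{\mathcal F}
\newcommand\Tits{\textup{Tits}}
\newcommand\rep{\textup{rep}}
\newcommand\Funpm{{\F_1^\pm}}

\title[Tits' dream beyond type $A$]{Tits' dream beyond type $A$:\\ band models of reductive groups and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tits space of a band scheme is the set of its closed points over the Krasner hyperfield. For the usual model of $\SL_n$ it is the symmetric group. We determine what becomes of this fact in the other Dynkin types.

First, the expected generalization fails. A simply connected simple group has a representation whose matrix entries define a model with Tits space the Weyl group if and only if it is of type $A_n$ or $C_2$.

Second, the desired models exist nevertheless. Every split reductive group has a model of finite type over $\Funpm$, which is an algebraic crowd, whose Tits space is the Weyl group with its group law.

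Third, we prove a Solomon--Tits theorem in characteristic one: the combinatorial flag variety of every finite Coxeter group is shellable, and its top homology is an explicit permutation representation.
\end{abstract}

\maketitle
\begin{small}\tableofcontents\end{small}

\section*{Introduction}

\subsection*{Motivation and overview of the paper}
In \cite{Tits57}, Tits suggested that over a field of characteristic one, a Chevalley group should become its Weyl group and its geometry should become the Coxeter complex. Baker, Jin and Lorscheid \cite{BJL} give this suggestion a simple precise form. A band scheme $\cX$ has a space $\cX(\K)$ of points over the Krasner hyperfield, and the closed points of $\cX(\K)$ form the \emph{Tits space} $\cX^\Tits$. One asks for a model $\cG$ of a reductive group $G$ over the regular partial field $\Funpm$ such that $\cG^\Tits$ is the Weyl group $W$.

For $\SL_n$, the model generated by the matrix entries has this property \cite[Section 3.4]{BJL}. The introduction of \cite{BJL} states that the same holds for a reductive group with a ``sufficiently nice'' representation, but does not say which groups have one. Lorscheid and Thas \cite{LT} treat the group law and the building of $\SL_n$, and they pose the problem of extending their results to the other Dynkin types.

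\medskip

Our first result is that most groups have no such representation. By a \emph{matrix model} we mean the model generated by the entries of a faithful representation with respect to a basis of weight vectors. Throughout, $\cG^\Tits=W$ means that each coset of the maximal torus in its normalizer maps to a single point of $\cG(\K)$, and that this gives a bijection from $W$ to $\cG^\Tits$.

\begin{thmA}\label{thmA}
A simply connected Chevalley group with irreducible root system has a matrix model $\cG$ with $\cG^\Tits=W$ if and only if it is of type $A_n$ or $C_2$.
\end{thmA}

The obstruction comes from matroid theory: the graphic matroid $M(K_4)$ is not base-orderable. Adding generators to a matrix model does not remove it (Theorem \ref{thm: obstruction}). Our main result is that a different choice of coordinates does, in every type and every isogeny class.

\begin{thmA}\label{thmB}
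Let $G$ be a split reductive group scheme over $\Z$ with split maximal torus $T$, character lattice $X$, normalizer $N$ and Weyl group $W$. There is an affine band scheme $\cG$ of finite type over $\Funpm$ with the following properties.
\begin{enumerate}
\item The base extension $\cG^+_\Z$ is $G$, and $\cG^\Tits=W$.
\item The multiplication of $G$ makes $\cG$ an algebraic crowd.
\item For every idyll $F$, the crowd law restricts to a group law on the set $N(F)$ of points of $\cG(F)$ that lie over $\cG^\Tits$, and there is an exact sequence
\[
1\longrightarrow\Hom(X,F^\times)\longrightarrow N(F)\longrightarrow W\longrightarrow1.
\]
\item The images of the Bruhat cells of $G$ form a partition of $\cG(\K)$.
\end{enumerate}
\end{thmA}

Thus $N(\K)$ is the Weyl group, $N(\Funpm)=N(\Z)$ is Tits' extended Weyl group \cite{Tits66}, and over the tropical hyperfield we obtain $N(\T)=\Hom(X,\R)\rtimes W$.

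\medskip

We then turn to the geometry. The Tits spaces of the flag varieties of $G$ form the Coxeter complex; this is easy (Proposition \ref{prop: flags}). Borovik, Gelfand and White have proposed a larger object as the building over the field with one element, namely the \emph{combinatorial flag variety} $\Omega_W$, whose simplices are Coxeter matroids; cf.\ \cite{BGW00} and \cite[Section 7.14]{BGW03}. The $\K$-points of the flag varieties of $G$ map onto a subcomplex $\Omega_W^\rep$. We show that both complexes have the basic topological property of a spherical building.

\begin{thmA}\label{thmC}
Let $(W,S)$ be a finite Coxeter system with $S\neq\emptyset$. Then $\Omega_W$ is shellable, and hence homotopy equivalent to a wedge of spheres of dimension $|S|-1$. Its top reduced homology with rational coefficients is the permutation representation of $W$ on the Coxeter matroids $M\subset W$ with $Ms\neq M$ for all $s\in S$. If $W$ is the Weyl group of $G$, then the same holds for $\Omega_W^\rep$ and the representable Coxeter matroids.
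\end{thmA}

\subsection*{More detailed overview of the paper}

\subsubsection*{The construction}
The $\K$-points of a model are the zero patterns of its generators, and the closed points are the patterns with maximal zero set. To obtain $\cG^\Tits=W$, we therefore need that for every $g\in G$ there is a $w\in W$ such that all generators that are nonzero at $w$ are nonzero at $g$. For $\SL_n$, this follows from the expansion of the determinant. In general we prove a covering theorem (Theorem \ref{thm: covering}) by general position over $\Z$, spending one dimension for each element of $W$. The count succeeds because a reflection group has at least as many elements as roots. It falls short on the subgroups of semisimple rank one, where we prescribe the generators explicitly.

\subsubsection*{Earlier work}
Tits' suggestion has been realized in other frameworks by Connes and Consani \cite{CC} and by Lorscheid \cite{Lor12,Lor18}. In these works, the normalizer is singled out by additional data or by a minimal rank condition. Here it has to account for \emph{all} closed points, which is the source of the difficulty. The groups $N(F)$ go back to \cite{Tits66} and play a central role in \cite{CC}. Crowds are due to Lorscheid and Thas \cite{LT}. Our general position argument is of the classical kind used to cut out a variety by few equations. Theorem \ref{thmC} is modelled on the Solomon--Tits theorem \cite{Sol} and on Bj\"orner's shelling of buildings \cite{Bj}. For equations of Coxeter matroids of minuscule type, see \cite{CDFS}.

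\subsubsection*{What we do not prove}
The models of Theorem \ref{thmB} depend on choices, and we do not know if they can be made stable under inversion and under translation by $N(\Z)$. Outside type $A$, a $\K$-point of a flag variety may carry more information than its Coxeter matroid, and Theorem \ref{thmC} concerns only the latter.

\section{Band models}

\subsection{Definitions}
We follow \cite{BJL}. A \emph{band} is a commutative monoid $B$ with zero, together with an ideal $N_B$ of formal sums of elements of $B$, such that each $a\in B$ has a unique $-a\in B$ with $a+(-a)\in N_B$. It is an \emph{idyll} if $B-\{0\}$ is a group. The Krasner hyperfield is the idyll $\K=\{0,1\}$ in which a sum of $n$ ones is null unless $n=1$. Every idyll has a unique morphism to $\K$.

\begin{df}
Let $A$ be a ring, and let $B\subset A$ be a finitely generated submonoid that contains $0$ and $-1$ and generates $A$. We regard $B$ as a band whose null set consists of all formal sums that vanish in $A$. We call $\cX=\Spec B$ a \emph{model} of $\Spec A$.
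\end{df}

Every element of $A$ is a sum of elements of $B$, and the universal ring $B^+_\Z$ is $A$. For a band $C$, we have $\cX(C)=\Hom(B,C)$. A point $y\in\cX(\K)$ lies in the closure of $x$ if and only if $\ker x\subset\ker y$.

Let $g$ be a point of $\Spec A$ with values in a field. Its image in $\cX(\K)$ is given by its \emph{support} $\supp(g)=\{b\in B\mid b(g)\neq0\}$.

\begin{lemma}\label{lemma: supports}
Every point of $\cX(\K)$ is the image of a point with values in a field. Thus $\cX^\Tits$ is the set of minimal supports.
\end{lemma}

\begin{proof}
Let $x:B\to\K$ have kernel $P$. The ideal of $A$ generated by $P$ consists of the sums of elements of $P$. If it contained some $b\in B-P$, then $x$ would send a null sum $b-\sum p_i$ to $1\notin N_\K$. Since $B-P$ is multiplicative, there is a prime ideal $\mathfrak p$ of $A$ with $\mathfrak p\cap B=P$.
\end{proof}

\subsection{Monomial subschemes}
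Let $Y$ be a scheme isomorphic to a split torus over $\Z$. The units of $\Z[Y]$ are the Laurent monomials and their negatives. For a band $C$, let $Y(C)$ be the set of homomorphisms $\Z[Y]^\times\to C^\times$ that send $-1$ to $-1$. This is functorial in $Y$ and commutes with finite products.

\begin{df}
A closed subscheme $Y$ of $\Spec A$ of this form is \emph{monomial} for $B$ if every element of $B$ restricts to zero or to a unit on $Y$, and if the ideal of $Y$ is generated by $B_Y=\{b\in B\mid b|_Y=0\}$.
\end{df}

\begin{lemma}\label{lemma: monomial}
If $Y$ is monomial for $B$, then restriction to $Y$ identifies $Y(C)$ with the set of morphisms $B\to C$ that vanish on $B_Y$.
\end{lemma}

\begin{proof}
In a vanishing sum of units of $\Z[Y]$, the terms cancel in pairs. So an element of $Y(C)$ defines a morphism $B\to C$. The image of $B$ spans $\Z[Y]$ and is closed under negation, so it contains every unit. This gives injectivity. Now let $x:B\to C$ vanish on $B_Y$. If $b|_Y=b'|_Y$, then $b-b'$ is a sum of elements of $B_Y$ in $A$. Hence $x(b)-x(b')\in N_C$, which means that $x(b)=x(b')$. Thus $x$ comes from $Y(C)$.
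\end{proof}

\subsection{Crowds}
A \emph{crowd} \cite{LT} is a set with a distinguished element $1$ and a ternary relation $R$, the \emph{crowd law}, such that
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} $(x,1,1)\in R$ if and only if $x=1$;
\item\label{C2} $(x,y,1)\in R$ implies $(y,x,1)\in R$;
\item\label{C3} $(x,y,z)\in R$ implies $(z,x,y)\in R$.
\end{enumerate}
A group is a crowd for the relation $xyz=1$.

Let $\cG=\Spec B$ be a model of an affine group scheme $G$, and assume that $b(1)\in\{0,\pm1\}$ for all $b\in B$. Evaluation at the identity then defines a point $1\in\cG(C)$ for every band $C$. Let $R_G\subset G^3$ be the subscheme defined by $g_1g_2g_3=1$, and let $\cR$ be its model generated by the three pullbacks of $B$. Explicitly, $\cR(C)$ consists of the triples $(x,y,z)\in\cG(C)^3$ such that
\[\textstyle
\sum x(a_i)\,y(b_i)\,z(c_i)\in N_C\qquad\text{whenever}\qquad\sum a_i\otimes b_i\otimes c_i\text{ vanishes on }R_G,
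\]
where $a_i,b_i,c_i\in B$. We say that $\cG$ is an \emph{algebraic crowd} if $\cR(C)$ is a crowd law on $\cG(C)$ for every band $C$.

\subsection{Notation for reductive groups}
From now on, $G$, $T$, $X$, $N$ and $W$ are as in Theorem \ref{thmB}; see \cite[Part II]{Jan} for background. We write $\ell$ for the rank of $X$ and $\Phi$ for the root system, and we fix a system of positive roots. For $\alpha\in\Phi$, we have the root homomorphism $x_\alpha:\mathbb G_a\to G$ and the homomorphism $\varphi_\alpha:\SL_2\to G$. We choose representatives $n_w\in N(\Z)$ with $n_1=1$, so that $N=\coprod_w n_wT$.

The ring $A=\Z[G]$ is graded by $X\times X$, where $f$ has \emph{weight} $(\lambda,\mu)$ if
\[
f(tgt')=\lambda(t)\,\mu(t')\,f(g)\qquad\text{for all }t,t'\in T.
\]
For $\chi\in X$, the function $n_wt\mapsto\chi(t)$ on $n_wT$ has weight $(w\chi,\chi)$.

\section{Matrix models}

In this section, we prove Theorem \ref{thmA}. The restriction to bases of weight vectors loses nothing: if all elements of $T$ have the support of the identity matrix, then $T$ is diagonal.

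\subsection{The two good types}

\begin{prop}\label{prop: good types}
The matrix models of the standard representations of $\SL_n$ and $\Sp_4$ satisfy $\cG^\Tits=W$.
\end{prop}

\begin{proof}
In both cases, the cosets $n_wT$ have the zero patterns of distinct permutation matrices. By Lemma \ref{lemma: supports}, it suffices to show that the support of every $g\in G(k)$, for every field $k$, contains that of some $n_w$. For $\SL_n$, this holds because some term of $\det g$ is nonzero, as in \cite{BJL}.

For $\Sp_4$, decompose $k^4$ into its two coordinate hyperbolic planes, and let $g_{ij}$ be the corresponding $2\times2$ blocks of $g$. Since $g$ and its transpose are symplectic, each row and each column of the matrix $(\det g_{ij})$ has sum $1$. So both diagonal blocks are invertible, or both off-diagonal blocks are. Choosing a nonzero term in the determinant of each of the two blocks gives a permutation that permutes the two planes, that is, an element of $W$.
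\end{proof}

\subsection{The obstruction}
Consider the matrix
\[
h=\begin{pmatrix}1&1&0\\1&1&1\\0&-1&-1\end{pmatrix}\in\SL_3(\Z).
\]
Its columns, together with the standard basis, represent $M(K_4)$. The following lemma is the well-known fact that this matroid is not base-orderable; cf.\ \cite{Bru}.

\begin{lemma}\label{lemma: K4}
There is no monomial matrix $m$ such that all diagonal entries and all principal $2\times2$ minors of $m^{-1}h$ are nonzero.
\end{lemma}

\begin{proof}
We would need three entries of $h$, in distinct rows and columns, that are nonzero and have nonzero cofactors. But $h_{13}=h_{31}=0$, and the cofactors of $h_{11}$ and $h_{33}$ vanish. So the entries from the first and third rows would both lie in the second column.
\end{proof}

\begin{thm}\label{thm: obstruction}
Let $G$ be semisimple, with $\Phi$ irreducible and not of type $A_n$ or $C_2$. Let $B$ be a band that is finitely generated as a monoid, together with a morphism $B\to\C[G]$. Assume that the image of $B$ contains the matrix entries of a nontrivial representation $V$ of $G_\C$ with respect to a basis of weight vectors. Then the Tits space of $\Spec B$ contains a point that is not in the image of $N(\C)$.
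\end{thm}

\begin{proof}
There are a closed subsystem $\Psi\subset\Phi$ of type $A_2$ and an element $w_1\in W$ that acts as $-1$ on $\Psi$. In type $G_2$, take the long roots and $w_1=-1$. In every other case, the Dynkin diagram has a subdiagram of type $B_3$, $C_3$ or $D_4$; take for $w_1$ the corresponding longest element, and for $\Psi$ the subsystem of an $A_2$-subdiagram inside it. Let $\varphi:\SL_3\to G_\C$ be the homomorphism attached to $\Psi$, and put $g=\varphi(h)$.

The space $\Hom(B,\K)$ is finite, so the closure of the image of $g$ contains a closed point. Assume that this point is the image of $n\in N(\C)$, and let $w$ be the class of $n$ in $W$. Then every matrix entry that is nonzero at $n$ is nonzero at $g$. Since $n$ maps each weight space $V_\mu$ onto $V_{w\mu}$, we conclude that
\begin{equation}\label{eq: blocks}
\text{the block $V_\mu\to V_{w\mu}$ of $g$ is nonzero for every weight $\mu$ of $V$.}
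\end{equation}

We claim that $w$ lies in the Weyl group $W_\Psi$ of $\Psi$. As $g$ is in the image of $\varphi$, condition \eqref{eq: blocks} gives $w\mu-\mu\in\Z\Psi$. Every root is a difference of two weights of $V$, so $(w-1)\Phi\subset\Z\Psi$. Hence $w$ fixes $\Psi^\perp$ pointwise, and it is a product of reflections in roots of $\Phi\cap\R\Psi$ by \cite[Section 1.12]{Hum}. Outside type $G_2$, we have $\Phi\cap\R\Psi=\Psi$. In type $G_2$, we have $W=W_\Psi\times\{\pm1\}$, and $W_\Psi$ is the kernel of the action on $\Z\Phi/\Z\Psi\simeq\Z/3\Z$. This proves the claim.

Choose a monomial matrix $m\in\SL_3$ such that $\varphi(m)$ represents $w$, and put $h'=m^{-1}h$. By \eqref{eq: blocks}, every diagonal block $V_\mu\to V_\mu$ of $\varphi(h')$ is nonzero.

Let $\gamma$ be a weight of $V$ of maximal length. Order the standard basis of $\C^3$ so that the restriction of $\gamma$ to the torus of $\SL_3$ is dominant, say equal to $a\omega_1+b\omega_2$. For a positive root $\alpha\in\Psi$, the vector $\gamma+\alpha$ is longer than $\gamma$. So the upper unitriangular group acts trivially on $V_\gamma$. The Gauss decomposition shows that the diagonal block of $\varphi$ on $V_\gamma$ is the scalar function $D_1^aD_2^b$, where $D_i$ is the leading principal minor of size $i$ for the chosen order.

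Since $W\gamma$ spans $\R\Phi$, we can choose $\gamma$ with $(a,b)\neq(0,0)$. The weights in $W_\Psi\gamma$ then give the functions $D_1^aD_2^b$ for all six orders of the basis, and those in $W_\Psi w_1\gamma$ give the functions $D_1^bD_2^a$. None of these vanishes at $h'$. Thus all diagonal entries and all principal $2\times2$ minors of $h'$ are nonzero, which contradicts Lemma \ref{lemma: K4}.
\end{proof}

Proposition \ref{prop: good types} and Theorem \ref{thm: obstruction} together prove Theorem \ref{thmA}.

\begin{ex}
In the standard representation of $\Sp_6$, the element $g$ is block diagonal with blocks $h$ and ${}^th^{-1}$. Its support contains permutations, but no signed permutation.
\end{ex}

\section{Models for all split reductive groups}

\subsection{The covering theorem}
Fix a finite set $\Xi\subset X$ that contains $0$ and generates $X$ as a monoid. The following result replaces the expansion of the determinant.

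\begin{thm}\label{thm: covering}
There are elements $f_{w,\chi}\in A$ of weight $(w\chi,\chi)$, for $w\in W$ and $\chi\in\Xi$, such that
\begin{enumerate}
\item\label{cov1} $f_{w,\chi}(n_wt)=\chi(t)$ for $t\in T$, and $f_{w,\chi}$ vanishes on $n_vT$ for $v\neq w$;
\item\label{cov2} the products $F_w=\prod_{\chi\in\Xi}f_{w,\chi}$ have no common zero on $G$.
\end{enumerate}
\end{thm}

The proof occupies the next four subsections.

\subsection{Subgroups of semisimple rank one}
For $\alpha\in\Phi$, let $L_\alpha\subset G$ be the Levi subgroup that contains $T$ and has roots $\pm\alpha$. Let
\[
Y\ =\ N\ \cup\ \bigcup_{w\in W,\ \alpha\in\Phi}n_wL_\alpha,
\]
and let $I\subset A$ be the ideal of $Y$. It is homogeneous since $Y$ is stable under $T\times T$.

For $\chi\in X$, let $\Delta_\chi\in A$ be the diagonal matrix coefficient at the weight $\chi$ of the Weyl module with extremal weight $\chi$. These are the principal generalized minors; cf.\ \cite{FZ}. The function $\Delta_\chi$ has weight $(\chi,\chi)$ and restricts to $\chi$ on $T$. An extremal weight vector is a highest or a lowest weight vector for $\varphi_\alpha(\SL_2)$. So for $m=\langle\chi,\alpha^\vee\rangle$, we have
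\begin{equation}\label{eq: minors}
\Delta_\chi\Big(\varphi_\alpha\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\Big)=\begin{cases}a^{m}&\text{if }m\geq0,\\ d^{-m}&\text{if }m\leq0.\end{cases}
\end{equation}
Let $\delta$ be the sum of the positive roots, and define
\[
f^0_{w,\chi}(g)=(\Delta_\delta\,\Delta_{-\delta}\,\Delta_\chi)(n_w^{-1}g).
\]

\begin{lemma}\label{lemma: rank one}
The functions $f^0_{w,\chi}$ have weight $(w\chi,\chi)$ and satisfy condition \eqref{cov1} of Theorem \ref{thm: covering}. The products $\prod_\chi f^0_{w,\chi}$ have no common zero on $Y$.
\end{lemma}

\begin{proof}
The weight and the restriction to $n_wT$ are clear. A nonzero homogeneous function on $n_uT$ has weight $(u\mu,\mu)$ for some $\mu$. Since $\delta$ has trivial stabilizer in $W$, the function $\Delta_\delta$ vanishes on $n_uT$ for $u\neq1$. This gives \eqref{cov1}, which also shows that there is no common zero on $N$.

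Every other geometric point of $Y$ is of the form $g=n_w\varphi_\alpha\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)t$ with $t\in T$. If $ad\neq0$, then all $f^0_{w,\chi}(g)$ are nonzero by \eqref{eq: minors}. Otherwise $bc\neq0$. In this case $n_{ws_\alpha}^{-1}g$ lies in $T\varphi_\alpha\big(\begin{smallmatrix}c&d\\-a&-b\end{smallmatrix}\big)T$, and all $f^0_{ws_\alpha,\chi}(g)$ are nonzero.
\end{proof}

We will take $f_{w,\chi}\equiv f^0_{w,\chi}\pmod I$, so that both conclusions of the lemma are preserved.

\subsection{Toric strata}
Order $\Phi$ so that the positive roots come first. For $w\in W$, the map
\[\textstyle
\mathbb A^\Phi\times T\longrightarrow G,\qquad\big((c_\alpha),t\big)\longmapsto\prod_{\alpha\in\Phi}x_\alpha(c_\alpha)\cdot n_wt
\]
is an open immersion onto a translate of the big cell. These translates cover $G$ by the Bruhat decomposition. For $E\subset\Phi$, let $C(w,E)$ be the image of the locus where $c_\alpha$ is invertible for $\alpha\in E$ and zero for $\alpha\notin E$. The \emph{strata} $C(w,E)$ are locally closed, stable under $T\times T$, and cover $G$. They need not be disjoint.

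Let $r(E)$ be the rank of $\Z E$, and let $W_E$ be the group generated by the reflections $s_\alpha$ with $\alpha\in E$.

\begin{lemma}\label{lemma: strata}
Let $w\in W$ and $E\subset\Phi$.
\begin{enumerate}
\item\label{str1} The stratum $C(w,E)$ has Krull dimension $|E|+\ell+1$, and the $(T\times T)$-orbit of each of its geometric points has dimension $\ell+r(E)$.
\item\label{str2} For $v\in W_Ew$ and $\chi\in X$, there is a unit of weight $(v\chi,\chi)$ on $C(w,E)$.
\item\label{str3} If $r(E)\leq1$, then $C(w,E)\subset Y$.
\item\label{str4} If $r(E)\geq2$, then $|W_E|\geq|E|-r(E)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stratum is isomorphic to $\mathbb G_m^E\times T$ over $\Z$. The coordinate $c_\alpha$ has weight $(\alpha,0)$, and $\chi(t)$ has weight $(w\chi,\chi)$. These weights generate a lattice of rank $\ell+r(E)$, which gives \eqref{str1}. This lattice contains $(v\chi,\chi)$ because $v\chi-w\chi\in\Z E$, which gives \eqref{str2}.

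If $E$ is empty, then $C(w,E)=n_wT$. If $E\subset\{\pm\alpha\}$, then $C(w,E)$ lies in $L_\alpha n_w=n_wL_{w^{-1}\alpha}$. This gives \eqref{str3}.

Finally, let $r(E)\geq2$. The group $W_E$ contains at least $|E|/2$ reflections, and they are among its $|W_E|/2$ elements of determinant $-1$. Hence $|W_E|\geq|E|$, which gives \eqref{str4}.
\end{proof}

\subsection{Interpolation}
Let $\Gamma$ be the disjoint union of the sets $G(\overline\F_p)$ over all primes $p$. Let $\Gamma^\circ\subset\Gamma$ be the set of points that do not lie on $Y$ and whose $(T\times T)$-orbit is closed in $G_{\overline\F_p}$.

\begin{lemma}\label{lemma: interpolation}
Let $v\in W$ and $\chi\in\Xi$. Let $g_1,\dotsc,g_m\in\Gamma^\circ$, and assume that each $g_i$ lies on a stratum $C(w,E)$ with $v\in W_Ew$. Then there is an $f\in A$ of weight $(v\chi,\chi)$ such that $f\equiv f^0_{v,\chi}\pmod I$ and $f(g_i)\neq0$ for all $i$.
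\end{lemma}

\begin{proof}
Fix $i$, let $k=\overline\F_p$ be the field of $g_i$, and let $O$ be its orbit. As $O$ is closed and disjoint from $Y$, the restriction map $I\otimes k\to k[O]$ is surjective. It preserves weights. By Lemma \ref{lemma: strata}\eqref{str2}, the ring $k[O]$ contains a unit of weight $(v\chi,\chi)$. Hence there is an $h_i\in I$ of this weight with $h_i(g_i)\neq0$.

Let $A_0\subset A$ be the subring of weight $(0,0)$. The image of $A_0$ under evaluation at $g_i$ is a finite field, so its kernel $\mathfrak m_i$ is a maximal ideal. Suppose that $\mathfrak m_i=\mathfrak m_j$. Then $g_i$ agrees on $A_0$ with a Galois conjugate of $g_j$. The ring $A_0\otimes k$ is the ring of invariants, which separates closed orbits. So this conjugate lies in the orbit of $g_i$, and a homogeneous element of $A$ vanishes at $g_i$ if and only if it vanishes at $g_j$.

We may therefore assume that the $\mathfrak m_i$ are distinct. By the Chinese remainder theorem, there are $e_i\in A_0$ with $e_i(g_j)=\delta_{ij}$. Then $f=f^0_{v,\chi}+\sum e_ih_i$ has the required properties, where the sum runs over those $i$ with $f^0_{v,\chi}(g_i)=0$.
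\end{proof}

\subsection{Proof of the covering theorem}
Enumerate $W=\{v_1,\dotsc,v_n\}$. We choose the functions $f_{v_j,\chi}$ successively for $j=1,\dotsc,n$. Let $Z_j\subset G$ be the common zero set of $F_{v_1},\dotsc,F_{v_j}$, with $Z_0=G$. Let $Z_j(w,E)$ be the closure, in the scheme $C(w,E)$, of the set of points of $\Gamma^\circ$ that lie on $Z_j\cap C(w,E)$. This set of points is a union of orbits. So by Lemma \ref{lemma: strata}\eqref{str1},
\begin{equation}\label{eq: dimension}
Z_j(w,E)=\emptyset\qquad\text{or}\qquad\ell+r(E)\ \leq\ \dim Z_j(w,E)\ \leq\ |E|+\ell+1.
\end{equation}

In step $j$, we consider all pairs $(w,E)$ with $v_j\in W_Ew$. On each irreducible component of each of the sets $Z_{j-1}(w,E)$, we pick a point of $\Gamma^\circ$. By Lemma \ref{lemma: interpolation}, there are functions $f_{v_j,\chi}\equiv f^0_{v_j,\chi}\pmod I$ of the correct weights that vanish at none of these finitely many points. Then $F_{v_j}$ vanishes identically on none of the components. Hence for each of these pairs, $Z_j(w,E)$ is empty or has smaller dimension than $Z_{j-1}(w,E)$. For all other pairs, we still have $Z_j(w,E)\subset Z_{j-1}(w,E)$.

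We claim that $Z_n(w,E)$ is empty for every pair $(w,E)$. For $r(E)\leq1$, this follows from Lemma \ref{lemma: strata}\eqref{str3}. If $r(E)\geq2$, then the pair has been considered in $|W_E|$ steps. If $Z_n(w,E)$ were not empty, then Lemma \ref{lemma: strata}\eqref{str4} would give
\[
\dim Z_n(w,E)\ \leq\ |E|+\ell+1-|W_E|\ \leq\ \ell+r(E)-1,
\]
contrary to \eqref{eq: dimension}.

Since the strata cover $G$, the set $Z_n$ contains no point of $\Gamma^\circ$. By Lemma \ref{lemma: rank one}, it does not meet $Y$. Thus $Z_n$ contains no closed orbit over any field $\overline\F_p$. But $Z_n$ is closed and stable under $T\times T$. If it were not empty, then it would contain a point of $\Gamma$, and with it a closed orbit in the orbit closure of that point. So $Z_n=\emptyset$, which is \eqref{cov2}. Condition \eqref{cov1} holds by Lemma \ref{lemma: rank one}. \qed

\subsection{The model and its Tits space}
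Let $J\subset A$ be the ideal of $N$. For $w\in W$, let $J_w\subset J$ be the ideal of the union of $N$ with the closure of the Bruhat cell of $w$. These ideals are homogeneous. Choose a finite set $H\subset J$ of homogeneous elements that contains generators for $J$ and for each $J_w$.

\begin{df}
Let $B\subset A$ be the monoid generated by $0$, $-1$, the elements of $H$, and the functions $f_{w,\chi}$ of Theorem \ref{thm: covering}. We put $\cG=\Spec B$.
\end{df}

\begin{prop}\label{prop: Tits space}
The band scheme $\cG$ is a model of $G$, and every coset $n_wT$ is monomial for $B$. We have $\cG^\Tits=W$, and a point of $G$ with values in a field has the support of $n_w$ if and only if it lies on $n_wT$. The images of the Bruhat cells form a partition of $\cG(\K)$.
\end{prop}

\begin{proof}
We have $A/J=\prod_w\Z[n_wT]$. By Theorem \ref{thm: covering}\eqref{cov1}, the $f_{w,\chi}$ generate this ring, and $f_{w,0}$ is the idempotent of the factor indexed by $w$. Choose finitely many homogeneous generators of $A$. Each of them differs from a homogeneous polynomial in the $f_{w,\chi}$ by a homogeneous element of $J$. We include these finitely many elements in $H$, so that $B$ generates $A$. The same description of $A/J$ shows that $n_wT$ is monomial for $B$.

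The generators other than $-1$ that are nonzero at a point of $n_wT$ are precisely the $f_{w,\chi}$ with $\chi\in\Xi$. Conversely, the remaining generators cut out $n_wT$. The supports of the $n_w$ are pairwise incomparable. By Theorem \ref{thm: covering}\eqref{cov2}, the support of every point of $G$ contains one of them. Hence $\cG^\Tits=W$ by Lemma \ref{lemma: supports}.

The support of a point $g$ decides whether $g$ lies on $N$, and in this case on which coset. If $g$ does not lie on $N$, then it lies on the closure of the cell of $w$ if and only if the chosen generators of $J_w$ vanish at $g$. So the support of $g$ determines its Bruhat cell. The images of the cells cover $\cG(\K)$ by Lemma \ref{lemma: supports}.
\end{proof}

From now on, $H$ is understood to have been enlarged as in this proof.

\subsection{The group law}
For an idyll $F$, put $N(F)=\coprod_w(n_wT)(F)$. Since $Y\mapsto Y(F)$ is functorial and commutes with products, the multiplication of $N$ turns $N(F)$ into a group, which is an extension of $W$ by $T(F)=\Hom(X,F^\times)$. By Lemma \ref{lemma: monomial} and Proposition \ref{prop: Tits space}, $N(F)$ is the preimage of $\cG^\Tits$ under $\cG(F)\to\cG(\K)$. The following result completes the proof of Theorem \ref{thmB}.

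\begin{prop}
The model $\cG$ is an algebraic crowd. If $F$ is an idyll and $x,y\in N(F)$, then $z=(xy)^{-1}$ is the only point of $\cG(F)$ with $(x,y,z)\in\cR(F)$.
\end{prop}

\begin{proof}
Identify $R_G$ with $G\times G$ by the first two coordinates. The third coordinate maps $n_vT\times n_wT$ into a coset of $T$ in $N$. Hence $n_vT\times n_wT$ is monomial for the band of $\cR$. By Lemma \ref{lemma: monomial}, for every band $C$, each pair in $(n_vT)(C)\times(n_wT)(C)$ extends to a unique point of $\cR(C)$, whose third coordinate is the inverse of the product. This proves the second claim.

Axiom \ref{C3} holds because $R_G$ is stable under cyclic permutations. Axiom \ref{C1} follows from \ref{C3} and the previous paragraph, applied to the pair $(1,1)$.

For \ref{C2}, we show that $(x,y,1)\in\cR(C)$ is equivalent to the symmetric condition
\begin{equation}\label{eq: inverse}\textstyle
\sum x(a_i)\,y(b_i)\in N_C\qquad\text{whenever}\qquad\sum a_i(g)\,b_i(g^{-1})=0\text{ in }A,
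\end{equation}
where $a_i,b_i\in B$. Setting $g_3=1$ in a relation on $R_G$ yields a relation of this form, so \eqref{eq: inverse} implies $(x,y,1)\in\cR(C)$.

Conversely, let $(x,y,1)\in\cR(C)$ and $\sum a_i(g)b_i(g^{-1})=0$. Let $(\lambda_i,\mu_i)$ be the weight of $b_i$, and choose $c_i\in B$ with $c_i|_T=\mu_i$. On the locus in $R_G$ where $g_3\in T$, we have $b_i(g_2)c_i(g_3)=b_i(g_1^{-1})$. So $\sum a_i\otimes b_i\otimes c_i$ vanishes on this locus. As $T$ is monomial for $B$, this function is equal on $R_G$ to a sum of terms $a\otimes b\otimes c$ with $c\in B_T$. Evaluating the resulting relation at $(x,y,1)$ gives \eqref{eq: inverse}.
\end{proof}

\section{Buildings}

\subsection{Flag varieties and the Coxeter complex}
Let $S\subset W$ be the set of simple reflections. For $s\in S$, choose a dominant weight $\omega_s$ with stabilizer $W_{S-s}$, and a basis of weight vectors of the Weyl module $V_s$ of highest weight $\omega_s$. For $J\subset S$, the flag variety $G/P_J$ is a closed subscheme of $\prod_{s\notin J}\mathbb P(V_s)$. On each standard affine chart, the ratios of coordinates generate a model. These models are compatible with localization, so they glue to a band scheme $\Fl_J$ with base extension $G/P_J$. For $J\subset J'$, there is a projection $\Fl_J\to\Fl_{J'}$.

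\begin{prop}\label{prop: flags}
We have $\Fl_J^\Tits=W/W_J$, compatibly with the projections. Thus these Tits spaces form the Coxeter complex, and the cardinality of $\Fl_J^\Tits$ is the Euler characteristic of $(G/P_J)(\C)$. The action of $G$ induces the usual action of $\cG^\Tits=W$ on $W/W_J$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma: supports}, the $\K$-points are the supports of points with values in fields. The $T$-fixed points $n_wP_J$ have exactly one nonzero coordinate in each factor. By Borel's fixed point theorem, the closure of the $T$-orbit of any point $x$ contains a fixed point, and its support is contained in that of $x$. So the minimal supports are those of the fixed points, and no other point has such a support. For the last claim, note that a point of $G$ over $w\in\cG^\Tits$ lies on $n_wT$ and therefore sends $n_uP_J$ to $n_{wu}P_J$.
\end{proof}

\subsection{The combinatorial flag variety}
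Now let $(W,S)$ be any finite Coxeter system, with longest element $w_0$. A \emph{Coxeter matroid} is a subset $M\subset W$ such that $w^{-1}M$ has a greatest element in the Bruhat order for every $w\in W$; cf.\ \cite{BGW03}.

\begin{lemma}\label{lemma: saturation}
Let $M$ be a Coxeter matroid and $J\subset S$. Then $MW_J$ is a Coxeter matroid, and $MW_J=\bigcap_{s\notin J}MW_{S-s}$.
\end{lemma}

\begin{proof}
The map that sends $u$ to the longest element of $uW_J$ preserves the Bruhat order; this follows from \cite[Prop.~2.5.1]{BB} by multiplication with $w_0$. So if $m$ is the greatest element of $w^{-1}M$, then the longest element of $mW_J$ is the greatest element of $w^{-1}MW_J$.

Clearly $MW_J$ is contained in the intersection. Let $u$ be in the intersection, put $w=uw_0$, and let $m$ be as before. For $s\notin J$, the set $w^{-1}MW_{S-s}$ contains $w_0$, so $w_0\in mW_{S-s}$ by the first paragraph. Hence $w_0\in mW_J$ and $u\in MW_J$.
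\end{proof}

\begin{df}
Let $\cF$ be a nonempty family of Coxeter matroids such that $MW_J\in\cF$ for all $M\in\cF$ and $J\subset S$. Let $\Omega(\cF)$ be the simplicial complex with facets
\[
\sigma(M)=\big\{(s,MW_{S-s})\ \big|\ s\in S\big\}\qquad\text{for }M\in\cF.
\]
The \emph{combinatorial flag variety} $\Omega_W$ is the complex of the family of all Coxeter matroids.
\end{df}

Let $\sigma_J(M)$ be the face of $\sigma(M)$ obtained by omitting the vertices with $s\in J$. By Lemma \ref{lemma: saturation},
\begin{equation}\label{eq: faces}
\sigma_J(M)=\sigma_J(M')\quad\Longleftrightarrow\quad MW_J=M'W_J.
\end{equation}

\begin{ex}\label{ex: representable}
Let $W$ be the Weyl group of $G$. For a point $x$ of $G/P_J$ with values in a field, let $M(x)$ be the set of $u\in W$ such that the coordinate of weight $u\omega_s$ is nonzero at $x$ for all $s\notin J$. Equivalently, $x$ lies on the translate of the big cell that is centred at $n_uP_J$. By the work of Gelfand and Serganova (see \cite{GS} and \cite[Chapter 7]{BGW03}), $M(x)$ is a Coxeter matroid, and the image $y\in G/P_J$ of a complete flag $x$ satisfies $M(y)=M(x)W_J$. We call the Coxeter matroids of complete flags \emph{representable}.

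The projection maps the big cell onto the big cell. So the generic point of the fibre over $y$ is a complete flag, over a larger field, whose Coxeter matroid is $M(y)$. Thus the representable Coxeter matroids form a family as in the definition. We denote its complex by $\Omega_W^\rep$. Since $M(x)$ depends only on the support of $x$, the simplices of $\Omega_W^\rep$ are the images of the points of the spaces $\Fl_J(\K)$.
\end{ex}

\subsection{The Solomon--Tits theorem}
In contrast to a building over a field, every face $\sigma_J(M)$ lies in a distinguished facet, namely $\sigma(MW_J)$. This leads to a shelling that does not require the choice of a base chamber. Put $D(M)=\{s\in S\mid Ms\neq M\}$.

\begin{thm}\label{thm: shelling}
Every ordering of $\cF$ by weakly decreasing cardinality is a shelling of $\Omega(\cF)$. If $\cF$ is stable under left translation by $W$, then $\widetilde H_{|S|-1}(\Omega(\cF),\Q)$ is isomorphic to the permutation representation of $W$ on $\{M\in\cF\mid D(M)=S\}$.
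\end{thm}

\begin{proof}
Let $M\in\cF$ and $J\subset S$. If $J$ meets $D(M)$, then $MW_J$ is strictly larger than $M$. So $\sigma_J(M)$ lies in the earlier facet $\sigma(MW_J)$. If $J$ does not meet $D(M)$, then $MW_J=M$. By \eqref{eq: faces}, every facet $\sigma(M')$ that contains $\sigma_J(M)$ then satisfies $M'\subset M$, so it is not earlier than $\sigma(M)$.

Thus the intersection of $\sigma(M)$ with the union of the earlier facets is the union of the codimension one faces $\sigma_{\{s\}}(M)$ with $s\in D(M)$. The set $D(M)$ is empty only for the first facet, $M=W$. Hence the order is a shelling, and the reduced homology is concentrated in degree $|S|-1$.

The action of $W$ preserves the label $s$ of each vertex. So by \eqref{eq: faces}, the augmented chain complex is the direct sum over $J\subset S$ of the permutation modules on $\{M\in\cF\mid J\cap D(M)=\emptyset\}$, placed in degree $|S|-1-|J|$. By the Hopf trace formula, the trace of $w\in W$ on the top homology is
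\[
\sum_{M\in\cF,\ wM=M}\ \ \sum_{J\subset S-D(M)}(-1)^{|J|}\ =\ \#\big\{M\in\cF\ \big|\ wM=M,\ D(M)=S\big\}.\qedhere
\]
\end{proof}

The family of all Coxeter matroids and the family of Example \ref{ex: representable} are stable under left translation. So Theorem \ref{thmC} follows.

\begin{ex}
For $W=S_n$, the complex $\Omega_W$ is the order complex of the matroids of ranks $1,\dotsc,n-1$ on $n$ elements, ordered by quotients. It is the complex of $\K$-points of the flag varieties defined by the Pl\"ucker relations \cite{LT}. By Theorem \ref{thm: shelling}, it is Cohen--Macaulay. For $n=3$, it has $14$ vertices and $22$ edges. Each simple reflection stabilizes $7$ of the $22$ Coxeter matroids, and only $W$ is stable under both. So there are $22-7-7+1=9$ Coxeter matroids with $D(M)=S$, in agreement with the first Betti number $22-14+1$ of this graph.
\end{ex}

\end{document}
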